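\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Bacher's determinants for Dirichlet characters modulo $4$ and $8$
of binomial coefficients by two row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\sl Abstract: We give a short elementary proof of Bacher's formula for the
determinant of the symmetric Pascal matrix reduced by the non-principal
Dirichlet character modulo $4$. The same argument proves his formula for the
Jacobi character modulo $8$.}
\footnote{Math. Class: 05A10, 11B65, 11C20, 15A15. Keywords:
binomial coefficient, Dirichlet character, determinant, Schur complement}

\section{Introduction}

This paper gives a simple proof of the main result of \cite{Bacher}, an
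explicit evaluation of the determinants obtained by applying the
non-principal Dirichlet character modulo $4$ to the binomial coefficients
$\binom{s+t}{s}$, $0\leq s,t<n$. All these determinants are signed powers
of $3$.

The corresponding problem modulo $2$ was solved by Bacher and Chapman, see
\cite{BacherChapman}. The matrix is then a tensor power, and so are the
factors of its $LU$ decomposition. Mereb \cite{Mereb} treats further minors
in this case, using row operations between dyadic blocks.

The tensor structure is lost modulo $4$. The proof in \cite{Bacher}, which is
the only earlier proof known to us, replaces tensor powers by the algebra of
recurrence matrices of \cite{BacherRM}. It describes the matrix $Z$ under
study by three mutually recursive sequences of matrices, exhibits a triangular
matrix $L$ and a diagonal matrix $D$ described by six more, and rests on the
identity $Z=LDL^t$, to be checked with the algorithms of that algebra. For the
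analogous result modulo $8$, the three matrices require $9$, $20$ and $4$
sequences, and \cite{Bacher} lists these data without the verification.

We need neither recurrence matrices nor the matrix $L$. Two block row
operations show that, when the size is doubled from $2^a$ to $2^{a+1}$, the
Schur complement of the old matrix in the new one is the old matrix itself,
with half of its rows multiplied by $3$ and half of its columns divided
by $3$. This is exactly Bacher's recursion. Apart from basic properties of
determinants, we use only Kummer's criterion for the parity of a binomial
coefficient.

The rest of the paper has four parts.

Section \ref{sectMain} states the results.

Section \ref{sectTools} recalls standard facts on pivots and on binomial
coefficients.

Section \ref{sectB} proves the main theorem.

Section \ref{sectJ}, which is not needed for the main theorem, adapts the
proof to the character modulo $8$.

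\section{Main results}\label{sectMain}

Rows and columns are numbered from $0$. We write $M(n)$ for the upper left
$n\times n$ corner of a matrix $M$, and $\mathbb N=\{0,1,2,\dots\}$.

\subsection{Beeblebrox reduction}

Let $\chi_B$ be the Dirichlet character modulo $4$ with $\chi_B(1)=1$ and
$\chi_B(3)=-1$. It vanishes on even integers and is called the
{\it Beeblebrox reduction} in \cite{Bacher}, after Granville \cite{Gr}.
Consider the infinite symmetric matrix $Z$ with entries
$$Z_{s,t}=\chi_B\left(\binom{s+t}{s}\right),\qquad s,t\geq 0\ .$$
Set $f(0)=1$, $f(1)=-1$ and, for $a\geq 1$,
$$f(2^a+b)=\begin{cases}
3f(b)&\text{if }0\leq b<2^{a-1},\\
f(b)/3&\text{if }2^{a-1}\leq b<2^a.
\end{cases}$$

\begin{thm}[{\cite[Theorem 2.6]{Bacher}}]\label{thmB}
For every $n\geq 1$,
$$\det(Z(n))=\prod_{k=0}^{n-1}f(k)\in\pm 3^{\mathbb N}\ .$$
\end{thm}

\subsection{The Jacobi character modulo $8$}

Let $\chi_J$ be the Dirichlet character modulo $8$ with $\chi_J(\pm 1)=1$ and
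$\chi_J(\pm 3)=-1$, and let $J$ be the matrix with entries
$J_{s,t}=\chi_J(\binom{s+t}{s})$ for $s,t\geq 0$. Set
$$g(n)=(-1)^n\prod_{k\geq 0}3^{e(\lfloor n/2^k\rfloor)}\ ,$$
where $e$ has period $8$ and
$(e(0),\dots,e(7))=(0,0,1,-1,0,-2,3,-1)$.

\begin{thm}[{\cite[Theorem 2.7]{Bacher}}]\label{thmJ}
For every $n\geq 1$,
$$\det(J(n))=\prod_{k=0}^{n-1}g(k)\in\pm 3^{\mathbb N}\ .$$
\end{thm}

\section{Pivots and binomial coefficients}\label{sectTools}

\subsection{Pivots}

An $m\times m$ matrix $M$ has {\it pivots} $d_0,\dots,d_{m-1}$ if these
numbers are non-zero and $\det(M(n))=d_0\cdots d_{n-1}$ for $1\leq n\leq m$.
The following rules are read off from the effect of each operation on the
determinants $\det(M(n))$.

\begin{itemize}
\item[(i)] Adding a multiple of a row to a later row preserves the pivots.
\item[(ii)] The pivots of
$\left(\begin{smallmatrix}M&*\\0&S\end{smallmatrix}\right)$ are those of $M$
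followed by those of $S$.
\item[(iii)] Multiplying row $k$ or column $k$ by $c\neq 0$ multiplies $d_k$
by $c$ and preserves the other pivots.
\end{itemize}

\subsection{Binomial coefficients}

Call $s,t\in\mathbb N$ {\it disjoint} if their binary expansions have no digit
$1$ in the same position, that is, if their binary addition involves no carry.
By Kummer's theorem \cite{Kummer}, $\binom{s+t}{s}$ is odd if and only if $s$
and $t$ are disjoint.

The formula $\binom{s+t}{t}=(s+1)\cdots(s+t)/t!$ gives
\begin{equation}\label{eqprod}
\binom{N+s+t}{t}=\binom{s+t}{t}\prod_{j=s+1}^{s+t}\frac{N+j}{j}\ .
\end{equation}
We use this for $N=2^a$ and disjoint $s,t<N$. Then $s+t<N$, so every index $j$
is of the form $2^cm$ with $m$ odd and $c<a$, and
\begin{equation}\label{eqfactor}
\frac{N+j}{j}=\frac{2^{a-c}+m}{m}
\end{equation}
is a quotient of odd integers. We extend $\chi_B$ and $\chi_J$
multiplicatively to such quotients.

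\section{Beeblebrox reduction}\label{sectB}

We start with the self-similarity of $Z$. It is not new: it is equivalent to
the recursive presentation of $Z$ in \cite{Bacher}, and the self-similarity of
Pascal's triangle modulo $4$ is already exploited in \cite{Gr}. We give a
direct proof.

\begin{prop}\label{propB}
Let $N=2^a\geq 2$ and $0\leq s,t<N$. Then $Z_{N+s,N+t}=0$ and
$$Z_{N+s,t}=\begin{cases}
Z_{s,t}&\text{if }t<N/2,\\
-Z_{s,t}&\text{if }t\geq N/2.
\end{cases}$$
\end{prop}

\noindent
{\bf Proof} Kummer's theorem gives the first equality, and shows that both
sides of the second vanish unless $s$ and $t$ are disjoint. If they are
disjoint, apply $\chi_B$ to (\ref{eqprod}). By (\ref{eqfactor}), every factor
$(N+j)/j$ contributes $1$, except for the factor $3$ of index $j=N/2$, which
contributes $-1$. This factor is present if and only if $s<N/2\leq s+t$. Since
there is no carry, this happens if and only if $t\geq N/2$.\hfill$\Box$

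\medskip\noindent
{\bf Proof of Theorem \ref{thmB}} We show by induction on $a\geq 1$ that
$Z(N)$, $N=2^a$, has pivots $f(0),\dots,f(N-1)$. This holds for
$Z(2)=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.

Assume it for $N$, and cut $Z(N)$ and $Z(2N)$ into square blocks of size
$N/2$. Kummer's theorem, Proposition \ref{propB} and the symmetry of $Z$ give
\begin{equation}\label{eqblocks}
Z(N)=\begin{pmatrix}A&B\\C&0\end{pmatrix},\qquad
Z(2N)=\left(\begin{array}{cc|cc}
A&B&A&B\\
C&0&-C&0\\
\hline
A&-B&0&0\\
C&0&0&0\end{array}\right).
\end{equation}
The block $C$ is invertible, since the rows of $Z(N)$ are linearly
independent. Denote the block rows of $Z(2N)$ by $R_1,\dots,R_4$. The two
operations
\begin{equation}\label{eqops}
R_3\longleftarrow R_3+R_1-2AC^{-1}R_2\ ,\qquad R_4\longleftarrow R_4-R_2
\end{equation}
turn $Z(2N)$ into
$$\left(\begin{array}{cc|cc}
A&B&A&B\\
C&0&-C&0\\
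\hline
0&0&3A&B\\
0&0&C&0\end{array}\right).$$
The lower right corner is obtained from $Z(N)$ by multiplying the first $N/2$
rows by $3$ and dividing the last $N/2$ columns by $3$. By rules (i)--(iii),
the pivots of $Z(2N)$ are thus $f(0),\dots,f(N-1)$, followed by $3f(b)$ for
$0\leq b<N/2$ and by $f(b)/3$ for $N/2\leq b<N$. These are the numbers
$f(0),\dots,f(2N-1)$, and the induction is complete.

Finally, $\det(Z(n))=\prod_{k<n}f(k)$ lies in $\pm 3^{\mathbb Z}$ and is an
integer. It lies therefore in $\pm 3^{\mathbb N}$.\hfill$\Box$

\begin{rem} To see where the number $3$ comes from, replace the blocks $-B$
and $-C$ of (\ref{eqblocks}) by $qB$ and $qC$. Subtracting
$qR_1+(1-q)AC^{-1}R_2$ from $R_3$ and $R_2$ from $R_4$ clears the lower left
corner and leaves
$$-q\begin{pmatrix}(2-q)A&B\\C&0\end{pmatrix}$$
in the lower right corner. Thus $3$ is the value of $2-q$ at $q=-1$. The case
$q=1$ is the reduction modulo $2$. Each doubling then appends the negatives of
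the previous pivots, and one recovers the Thue--Morse signs of
\cite{BacherChapman}.
\end{rem}

\section{On the Jacobi character}\label{sectJ}

The sign in Proposition \ref{propB} is governed by the binary digit of $t$ in
position $a-1$. For $J$, only the position changes. We write $\nu_k(t)$ for
the coefficient of $2^k$ in the binary expansion of $t$.

\begin{prop}\label{propJ}
Let $N=2^a\geq 2$, $r=\max(a-2,0)$ and $0\leq s,t<N$. Then $J_{N+s,N+t}=0$ and
$$J_{N+s,t}=(-1)^{\nu_r(t)}J_{s,t}\ .$$
\end{prop}

\noindent
{\bf Proof} Kummer's theorem again leaves only the second equality for
disjoint $s,t$, and we apply $\chi_J$ to (\ref{eqprod}). If $2^r$ does not
divide $j$, then $a-c\geq 3$ in (\ref{eqfactor}) and the factor $(N+j)/j$
contributes $1$. If $2^r$ divides $j$, then $j/N$ is $1/4$, $1/2$ or $3/4$.
The factor is then $5$, $3$ or $7/3$ and contributes $-1$ in each case. Since
there is no carry, the number of indices $j$ of the second kind is
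$$\lfloor (s+t)/2^r\rfloor-\lfloor s/2^r\rfloor=\lfloor t/2^r\rfloor\ ,$$
which has the parity of $\nu_r(t)$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thmJ}} The matrix $J(2)=Z(2)$ has pivots $d_0=1$
and $d_1=-1$. Suppose that $J(N)$ has pivots $d_0,\dots,d_{N-1}$, with
$N=2^a$ and $r$ as in Proposition \ref{propJ}. Split $\{0,\dots,N-1\}$ into
two sets $I_0,I_1$ of size $N/2$ according to the value of the digit $\nu_r$.
By Kummer's theorem, $J$ vanishes on $I_1\times I_1$. By Proposition
\ref{propJ} and symmetry, the blocks of $J(2N)$ with respect to the index sets
$I_0,\ I_1,\ N+I_0,\ N+I_1$ follow the pattern (\ref{eqblocks}). The block $C$
is invertible because $J(N)$ is.

Perform the operations (\ref{eqops}), leaving all rows and columns in their
natural order. We only add multiples of rows of index $<N$ to rows of index
$\geq N$, so rule (i) applies. The result is
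$\left(\begin{smallmatrix}J(N)&*\\0&S\end{smallmatrix}\right)$, where $S$ is
obtained from $J(N)$ by multiplying the rows in $I_0$ by $3$ and dividing the
columns in $I_1$ by $3$. Hence $J(2N)$ has pivots $d_0,\dots,d_{2N-1}$ with
$$d_{N+b}=3^{1-2\nu_r(b)}\,d_b\ ,\qquad 0\leq b<N\ .$$
Writing $\nu_k=\nu_k(n)$, we get by induction $d_n=(-1)^n3^{E(n)}$ with
$$E(n)=\nu_1(1-2\nu_0)+\sum_{k\geq 0}\nu_{k+2}(1-2\nu_k)\ .$$

It remains to compare $d_n$ with $g(n)$. For $x,y,z\in\{0,1\}$, the eight
values of $e$ are given by
$$e(x+2y+4z)=z(1-2x)+\big[\,y(1-2x)-z(1-2y)\,\big]\ .$$
Take $(x,y,z)=(\nu_k,\nu_{k+1},\nu_{k+2})$ and sum over $k\geq 0$. The
brackets telescope to $\nu_1(1-2\nu_0)$, so that
$\sum_{k\geq 0}e(\lfloor n/2^k\rfloor)=E(n)$ and $d_n=g(n)$. As before,
$\det(J(n))$ lies in $\pm 3^{\mathbb N}$ because it is an
integer.\hfill$\Box$

\begin{rem} The argument does not extend to $\chi_B\chi_J$, the remaining
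non-principal character modulo $8$, for which no formula is found in
\cite{Bacher} either. For $a\geq 2$, the sign attached to $t$ is
$(-1)^{\nu_{a-1}(t)+\nu_{a-2}(t)}$. The disjoint integers $N/4$ and $N/2$ both
have sign $-1$, so the block indexed by the integers of sign $-1$ is no longer
zero.
\end{rem}

\end{document}
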